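\documentclass[12pt,reqno]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{introthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bC}{\mathbb C}
\newcommand{\bK}{\mathbb K}
\newcommand{\bB}{\mathbb B}
\newcommand{\bH}{\mathbb H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\Zpq}{\mathcal Z_{p,q}}
\newcommand{\sa}{\mathsf a}
\newcommand{\sbb}{\mathsf b}
\newcommand{\scc}{\mathsf c}
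\newcommand{\sC}{\mathsf C}
\newcommand{\sH}{\mathsf H}
\newcommand{\sM}{\mathsf M}
\newcommand{\sR}{\mathsf R}
\newcommand{\st}{\mathsf t}
\newcommand{\one}{\mathbf 1}
\newcommand{\dg}{\mathbf d}
\newcommand{\eps}{\varepsilon}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\nop}[1]{{:}#1{:}}
\newcommand{\step}[1]{\smallskip\noindent\textbf{#1.}}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\QM}{QM}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\SL}{SL}

\begin{document}
\title{Quantum cohomology of Hilbert schemes and $\SL_3(\bZ)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the arithmetic nature of traces in the fully equivariant quantum cohomology of the Hilbert schemes of points of the plane. Summed over the number of points, they are expressed through nested sums of elliptic functions, which we call multiple $(p,q)$-zeta values. We prove that the algebra of these values is symmetric in $p$ and $q$ and obeys the $\SL_3(\bZ)$ three-term relations of the elliptic gamma function. The result applies to the stationary stable pair theory of the local elliptic curve with arbitrary torus weights, and it extends the multiple $q$-zeta value property predicted by Okounkov to every curve degree. The proof rests on a constant term theorem for quasi-elliptic functions with two different nomes.
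\end{abstract}

\maketitle

\section*{Introduction}

Covers of an elliptic curve are counted by quasi-modular forms. These counts can be written as traces on the cohomology of the Hilbert schemes of points of the plane, taken equivariantly for the torus that preserves the symplectic form. Two things change when the full torus acts. Multiple $q$-zeta values appear, which are not modular, and the cup product acquires quantum corrections. We show that a modular structure returns once the quantum corrections are included, and that its group is $\SL_3(\bZ)$.

Let $\Hilb^n$ be the Hilbert scheme of $n$ points of $\bC^2$, let $t_1,t_2$ be the weights of the torus $(\bC^\times)^2$, and let $\bK=\bQ(t_1,t_2)$. Denote by $\cF_n$ the equivariant cohomology of $\Hilb^n$ over $\bK$, and by $\star$ its small quantum product, in which curves of degree $d$ have weight $(-p)^d$. Let $\one\in\prod_n\cF_n$ be the sequence of unit classes. A \emph{stable class} is a polynomial in the Nakajima creation operators applied to $\one$. Stable classes span every $\cF_n$ and include the Chern classes of the tautological bundle \cite{Lehn}. For $\gamma=\gamma_1\star\dots\star\gamma_N$, define the \emph{quantum bracket} and its reduced version by
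\[
\ang{\gamma}=\sum_{n\ge0}q^n\tr\bigl(\gamma\star\,\big|\,\cF_n\bigr),\qquad
\ang{\gamma}'=\ang\gamma/\ang\one .
\]
This is the generating series of the genus one Gromov--Witten invariants of all $\Hilb^n$ with fixed pointed domain. It is also the Donaldson--Thomas series of $E\times\bC^2$ relative to $N$ fibres, where $E$ is an elliptic curve \cite{OP1,OP2}.

For $t_1+t_2=0$ the product is classical, and the reduced brackets are quasi-modular by the theorem of Bloch and Okounkov \cite{BO}. Oberdieck and Schimpf \cite{OS} conjectured that stable pair series of elliptic threefolds are quasi-Jacobi forms under a vanishing condition, which for $E\times\bC^2$ is again $t_1+t_2=0$. They observed that this property fails without the condition.

For $p=0$ we are in the setting of Okounkov's conjecture \cite{Ok}. It predicts that tautological integrals over Hilbert schemes, taken against the Chern polynomial of the tangent bundle, give multiple $q$-zeta values. For projective surfaces, Mozgovoy \cite{Moz} proved that they lie in the algebra $\cZ_q$ spanned by the sums
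\begin{equation}\label{eq:nested}
\sum_{0<n_1<\dots<n_d}f_1(q^{n_1})\cdots f_d(q^{n_d}),\qquad
f_j\in\cR:=\bQ\bigl[\tfrac w{1-w}\bigr],\quad f_d(0)=0 .
\end{equation}
For general $p,t_1,t_2$, the trace of quantum multiplication by the divisor enters the genus one formulas of \cite{ILPT,TY}. Traces of the related intermediate long wave Hamiltonians were shown in \cite{vIR} to be quasi-modular order by order in the dispersion parameter.

To describe the general bracket, we replace $\cR$ by its elliptic deformation. Let $\cC_1(p)$ be generated by the algebra $\QM(p)$ of rational quasi-modular forms in $p$ and by
\[
\Phi_k(w;p)=\sum_{n\ne0}\frac{n^{k-1}w^n}{1-p^n},\qquad |p|<|w|<1,\quad k\ge1 .
\]
For $f_j\in\cC_1(p)$ the sum \eqref{eq:nested} usually diverges, but it can be summed one Fourier mode at a time. For $F=\sum_nF_nw^n$ put
\[
SF=\sum_{n\ne0}\frac{q^n}{1-q^n}F_nw^n,\qquad \CT F=F_0,\qquad
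[f_1|\dots|f_d]=S(f_1S(f_2\cdots Sf_d)).
\]
The algebra $\Zpq\subset\bQ[[p,q]]$ of \emph{multiple $(p,q)$-zeta values} is generated by $\QM(p)$, $\QM(q)$ and
\[
Z(f_1,\dots,f_d)=[f_1|\dots|f_d]\big|_{w=1},\qquad
Z^\circ(f_0,\dots,f_d)=\CT\bigl(f_0\,[f_1|\dots|f_d]\bigr).
\]
It has a weight filtration with finite-dimensional pieces. Quasi-modular forms have their usual weight, $\Phi_k$ has weight $k$, and each $S$ adds $1$. Finally, put
\[
\cA_q=\cZ_q\bigl[(1-q^n)^{-1}:n\ge1\bigr],\qquad \cA=\bK\cdot\cA_p\subset\bK[[p]].
\]
Thus $\cA$ consists of series that do not depend on $q$. Our main results are the following.

\begin{introthm}\label{thm:A}
The stable classes with coefficients in $\cA$ form a polynomial ring $\cA[h_2,h_3,\dots]$ under the quantum product. The generators can be chosen so that
\[
\ang{h_{d_1}\star\dots\star h_{d_N}}'\in\bK\cdot\Zpq,
\]
with weight at most $\sum_i(2d_i-2)$. In particular, $\ang{\gamma_1\star\dots\star\gamma_N}'\in\cA\cdot\Zpq$ for all stable classes $\gamma_i$.
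\end{introthm}

Write $\cZ(\sigma,\tau)$ for $\Zpq$ viewed as an algebra of functions on $\bH^2$, where $\bH$ is the upper half-plane, $p=e^{2\pi i\sigma}$ and $q=e^{2\pi i\tau}$. Let $\bB=\bQ[(2\pi i)^{\pm1},\sigma^{\pm1},\tau^{\pm1}]$.

\begin{introthm}\label{thm:B}
The algebra $\Zpq$ is invariant under $p\leftrightarrow q$. It specializes to $\cZ_q$ at $p=0$, and the coefficient of every $p^d$ in each of its elements lies in $\cA_q$. Moreover,
\begin{align}
\cZ(\sigma,\tau)&\subset\bB\cdot\cZ(\sigma,\sigma+\tau)\cdot\cZ(\sigma+\tau,\tau),\label{eq:mod1}\\
\cZ(\sigma,\tau)&\subset\bB\cdot\cZ\Bigl(-\frac1\sigma,\frac\tau\sigma\Bigr)\cdot\cZ\Bigl(-\frac\sigma\tau,-\frac1\tau\Bigr)
\qquad(\tau/\sigma\in\bH).\label{eq:mod2}
\end{align}
\end{introthm}

So in every fixed curve degree, the reduced brackets are combinations of multiple $q$-zeta values with rational functions as coefficients. After summing over all degrees, the brackets of the classes $h_d$ satisfy exact modular identities in which the Novikov variable is a second nome. We do not claim that the individual factors in these identities are again brackets. In \S\ref{sec:PT} we deduce the corresponding statement for all stationary descendent series of stable pairs on $E\times\bC^2$.

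For example, let $D$ be the first Chern class of the tautological bundle, and let $F_k(q)=\sum_{n>0}n^{k-1}q^n/(1-q^n)$. Then
\[
\ang D'=\frac{t_1+t_2}2\Bigl(F_3(p)+\frac{1+p}{1-p}F_2(q)-\zeta_3\Bigr),\qquad
\zeta_3=Z(\Phi_3)=\sum_{n>0}\frac{n^2(p^n+q^n)}{(1-p^n)(1-q^n)} .
\]
Here \eqref{eq:mod1} and \eqref{eq:mod2} read $\zeta_3(\sigma,\tau)=\zeta_3(\sigma,\sigma+\tau)+\zeta_3(\sigma+\tau,\tau)$ and
\[
\zeta_3(\sigma,\tau)=\sigma^{-3}\zeta_3\Bigl(-\frac1\sigma,\frac\tau\sigma\Bigr)
-\tau^{-3}\zeta_3\Bigl(-\frac\sigma\tau,-\frac1\tau\Bigr)+\frac1{4\pi^2\sigma\tau}.
\]
The series $Z(\Phi_k)$ are the elliptic zeta values of Felder and Varchenko \cite{FV2}. They are Taylor coefficients of the logarithm of the elliptic gamma function, and their three-term relations are cocycle conditions for $\SL_3(\bZ)$ \cite{FV1}. Theorem~\ref{thm:B} extends these relations to all depths. Kato \cite{Kato} introduced earlier a two-parameter deformation of multiple zeta values, also based on the elliptic gamma function.

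The proof has three parts. First, we obtain the classes $h_d$ from transfer matrices of the Maulik--Okounkov $R$-matrix. This operator, its locality and its relation to quantum multiplication are due to \cite{MO}, see also \cite{LV,PW}. We give direct proofs of the properties we need. By Wick's formula, the brackets become constant terms of products of quasi-elliptic functions, some with nome $p$ and some with nome $q$.

Second, we show that such constant terms span exactly $\Zpq$. With one nome they are quasi-modular \cite{GM}, a fact used throughout \cite{Moz}. With two nomes we construct a discrete analogue of Brown's integration of hyperlogarithms \cite{Brown}.

Third, we recover $\Zpq$ from the monodromy of unipotent difference equations with elliptic coefficients. The monodromy of such an equation is again an elliptic difference equation \cite{Et,Kr}, and Rains \cite{Rains} related this correspondence to $\mathrm{GL}_3(\bZ)$. Our task is to control its ring of definition. We index the equations by covectors, as in \cite{FHRZ}.

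Sections \ref{sec:fock} and \ref{sec:hilb} construct the commuting operators. Section \ref{sec:zeta} contains the basic properties of $\Zpq$, and Section \ref{sec:CT} the constant term theorem. Theorem~\ref{thm:B} is completed in Section \ref{sec:mod}, and Theorem~\ref{thm:A} is proved in Section \ref{sec:main}.

\subsection*{AI Declaration}
The arguments and the text of this paper were produced by an LLM.

\subsection*{Conventions}
We write $A\cdot B$ for the span of the products $ab$ with $a\in A$, $b\in B$, and $[s^j]f$ for the coefficient of $s^j$ in $f$. Weights are increasing filtrations that add under products, and elements of negative weight are zero. A unipotent matrix is upper triangular with unit diagonal.

\section{Fock spaces and local operators}\label{sec:fock}
We introduce local operators on a Fock space and construct the reflection operator as the exponential of a series of them. Put $\eps=-t_1t_2$ and $\kappa=t_1+t_2$.

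\subsection{Local fields}
Let $J_k$ be Heisenberg modes over $\bK$, with $J_0=0$ and $[J_k,J_l]=2\eps k\,\delta_{k+l,0}$. Normal ordering puts the modes with $k>0$ on the right. A \emph{local field} is a finite linear combination of sequences $X=(X_n)_{n\in\bZ}$ of the form
\begin{equation}\label{eq:local}
X_n=\sum_{k_1+\dots+k_d=n}P(k_1,\dots,k_d)\,\nop{J_{k_1}\cdots J_{k_d}},
\end{equation}
where $P$ is a symmetric polynomial. This field has \emph{length} $d$ and \emph{weight} $d+\deg P$. For $P=1$ we denote it by $\nop{J^d}$. We call $X_0$ a \emph{local operator}.

\begin{lemma}\label{lem:comm}
If $X,Y$ are local fields of weights $\le v$ and $\le v'$, then $([X_0,Y_n])_n$ is a local field of weight $\le v+v'-1$.
\end{lemma}
\begin{proof}
Consider the terms of the commutator in which $m\ge1$ modes $k_1,\dots,k_m$ of $X$ are contracted. The sum $K=\sum k_i$ is a linear form in the remaining modes. For a monomial $\prod k_i^{j_i}$ in the product of the two polynomials, the contractions give $(2\eps)^m$ times
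\[
[x^K]\Bigl(\prod_i\sum_{k>0}k^{j_i+1}x^k-\prod_i\Bigl(-\sum_{k<0}k^{j_i+1}x^k\Bigr)\Bigr).
\]
The two products are the expansions at $0$ and $\infty$ of one rational function, whose only pole is at $x=1$. The displayed coefficient is therefore a polynomial in $K$ of degree $\le\sum j_i+2m-1$. The length drops by $2m$.
\end{proof}

\begin{lemma}\label{lem:potential}
Let $X$ be a local field of weight $\le v$ with $X_0=0$ and $[J_k,X_l]=[J_l,X_k]$ for all $k,l$. Then $X_l=[Y_0,J_l]$ for a local operator $Y_0$ of weight $\le v$.
\end{lemma}
\begin{proof}
The hypotheses hold for each length separately, so we may take $X$ as in \eqref{eq:local} with $d\ge1$. On the hyperplane $k_0+\dots+k_d=0$ they give
\[
k_1P(k_1,k_2,\dots,k_d)=k_0P(k_0,k_2,\dots,k_d).
\]
Hence $P(k_1,\dots,k_d)$ is divisible by $k_0$. (For $d=1$ the identity says that $P$ is odd.) The quotient $\tilde P$ is symmetric in $k_0,\dots,k_d$, and we take $Y_0=\frac1{2\eps(d+1)}\sum\tilde P\,\nop{J_{k_0}\cdots J_{k_d}}$.
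\end{proof}

\subsection{The reflection operator}
Let $u$ be a variable. The Feigin--Fuchs operators
\[
L^\pm_k=\tfrac12(\nop{J^2})_k+(u\pm\kappa k)J_k
\]
satisfy the same Virasoro relations for both signs:
\begin{equation}\label{eq:vir}
[L^\pm_k,L^\pm_l]=2\eps(k-l)L^\pm_{k+l}+\delta_{k+l,0}\Bigl(\tfrac{\eps^2}3(k^3-k)+2\eps k(u^2-\kappa^2k^2)\Bigr).
\end{equation}

\begin{proposition}[cf.\ {\cite[Ch.~13]{MO}}]\label{prop:R}
There are local operators $r_n$ of weight $\le n+1$ such that $\sR=\exp\sum_{n\ge1}r_nu^{-n}$ satisfies $\sR L^-_k=L^+_k\sR$ for all $k$. The part of $r_n$ of length $n+1$ is $c_n(\nop{J^{n+1}})_0$ with $c_n\in\bK^\times$.
\end{proposition}
\begin{proof}
Let $n\ge0$, and suppose that $r=\sum_{j\le n}r_ju^{-j}$ satisfies
\[
e^{\ad r}L^-_k=L^+_k+u^{-n}X_k+O(u^{-n-1}).
\]
By Lemma~\ref{lem:comm}, $X$ is a local field of weight $\le n+2$. We have $X_0=0$, since $r$ commutes with $L_0^-=L_0^+$. Both $e^{\ad r}L^-$ and $L^+$ satisfy \eqref{eq:vir}. The coefficient of $u^{1-n}$ in the difference of these relations gives $[J_k,X_l]+[X_k,J_l]=0$. Lemma~\ref{lem:potential} provides $r_{n+1}$ with $[r_{n+1},J_k]=-X_k$, which completes the induction.

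By the weight bound, the part of $r_n$ of length $n+1$ has the stated form for some $c_n\in\bK$. The step $n=0$ gives $c_1=-\kappa/2\eps$. For $n\ge1$, take the terms of length $n+1$ in the coefficient of $u^{-n}$ in $\sR L^-_k\sR^{-1}$. They come only from $[r_{n+1},J_k]$ and $[r_n,\frac12(\nop{J^2})_k]$, and they sum to
\[
-2\eps k\bigl((n+2)c_{n+1}+nc_n\bigr)(\nop{J^{n+1}})_k .
\]
This must vanish, so every $c_n$ is nonzero.
\end{proof}

\section{Hilbert schemes and transfer matrices}\label{sec:hilb}
A partial trace of the reflection operator produces operators of quantum multiplication. We verify this and compute their leading terms.

\subsection{Quantum multiplication by the divisor}
The space $\cF=\bigoplus_n\cF_n$ is the Fock space of the Nakajima operators $\alpha_k$, normalized as in \cite{OP1}. For $k>0$ put $a_k=\alpha_k$ and $a_{-k}=\eps\alpha_{-k}$, and let $a_0=0$. Then
\begin{equation}\label{eq:unit}
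[a_k,a_l]=\eps k\,\delta_{k+l,0},\qquad a_k\one=\delta_{k,1}\one\quad(k>0),
\end{equation}
since $\one$ is $\exp(\alpha_{-1})$ applied to the vacuum. Let $\dg$ act by $n$ on $\cF_n$, and put
\[
\sC(a)=\tfrac16(\nop{a^3})_0,\qquad
\sM=\sC(a)+\frac\kappa2\sum_{k>0}k\,\frac{1+p^k}{1-p^k}\,a_{-k}a_k .
\]

\begin{theorem}[{\cite[Theorem 1 and its corollary]{OP1}}]
Quantum multiplication by $D$ is the operator $-\eps^{-1}\sM+\frac\kappa2\frac{1+p}{1-p}\dg$. The class $D$ generates the quantum cohomology of $\Hilb^n$ over $\bK(p)$.
\end{theorem}

\begin{corollary}\label{cor:commutant}
An operator $X$ over $\bK[[p]]$ that commutes with $\dg$ and $\sM$ is quantum multiplication by $X\one$.
\end{corollary}
\begin{proof}
On each $\cF_n$, both operators commute with $\sM$ and agree on the unit class, which is a cyclic vector for $\sM$.
\end{proof}

\subsection{Transfer matrices}
Take a second copy of $\cF$, with modes $b_k$ and degree operator $\dg_b$. On $\cF\otimes\cF$ put $J=a-b$ and $\beta=a+b$. The operator $\sR$ acts through $J$ and commutes with every $\beta_k$. Let $\tr'_pX=\tr_b(p^{\dg_b}X)/\tr_b(p^{\dg_b})$ be the normalized trace over the second factor, and define
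\[
\st=\tr'_p\sR=1+\sum_{n\ge1}\st_nu^{-n}.
\]

\begin{lemma}\label{lem:transfer}
We have $[\sM,\st]=0$.
\end{lemma}
\begin{proof}
Consider
\[
Q^\pm=\tfrac14\sC(\beta)+\tfrac14\sum_k\beta_{-k}L_k^\pm
=\sC(a)+\sC(b)+\frac{u\eps}2(\dg-\dg_b)\pm\frac\kappa2\sum_kk\,b_{-k}a_k .
\]
The first expression shows that $Q^+\sR=\sR Q^-$. Apply $\tr'_p$ to this identity. The terms with $\sC(b)$ and $\dg_b$ cancel by cyclicity of the trace, and $\st$ commutes with $\dg$. What remains is
\[
[\sC(a),\st]+\frac\kappa2\sum_{k\ne0}k\bigl(\tr'_p(\sR b_{-k})\,a_k+a_k\tr'_p(b_{-k}\sR)\bigr)=0 .
\]
Cyclicity also gives $\tr'_p(b_{-k}\sR)=p^k\tr'_p(\sR b_{-k})$. Together with $[\sR,\beta_{-k}]=0$, this yields $\tr'_p(\sR b_{-k})=[a_{-k},\st]/(1-p^k)$. Replace $k$ by $-k$ in the second summand. The sum becomes $\sum_{k\ne0}\frac k{1-p^k}[a_{-k}a_k,\st]$, so the left side is $[\sM,\st]$.
\end{proof}

Define operators $\sH_d$, $d\ge2$, by
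\[
\log\st=\sum_{n\ge1}c_n\sH_{n+1}u^{-n}.
\]
By Corollary~\ref{cor:commutant}, $\sH_d$ is quantum multiplication by $h_d:=\sH_d\one$.

\begin{lemma}\label{lem:top}
In normally ordered form, $\sH_d=(\nop{a^d})_0+(\text{terms of length}<d)$.
\end{lemma}
\begin{proof}
The symbol of an operator is its normally ordered form, read as a series in commuting variables. Let $x=\sum_{n\ge1}x_nu^{-n}$ preserve the total degree on $\cF\otimes\cF$. By Wick's theorem and the exponential formula, the logarithm of the symbol of $\tr'_pe^x$ is a sum over connected diagrams whose vertices are the $x_j$. Suppose that each vertex $x_j$ of a diagram has length $\le j+1$. If the diagram has $v$ vertices and $l\ge v-1$ edges and contributes to $u^{-n}$, then its length is at most $n+v-2l$. This is at most $n$ unless $v=1$ and $l=0$.

Apply this to $x=\log\sR$ and to $x=\log\st$, which have the same $\tr'_pe^x$. In the second case the only diagram of order $u^{-n}$ that involves $x_n$ is $x_n$ itself. By induction on $n$, the operator $c_n\sH_{n+1}$ agrees with $r_n|_{b=0}$ up to terms of length $\le n$.
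\end{proof}

\section{Multiple $(p,q)$-zeta values}\label{sec:zeta}
This section collects the properties of quasi-elliptic functions and of the operator $S$, and compares $\Zpq$ with $\cZ_q$.

\subsection{Quasi-elliptic algebras}
The functions $\Phi_k=\Phi_k(\,\cdot\,;p)$ are meromorphic on $\bC^\times$ with poles at $p^\bZ$. They satisfy (see e.g.\ \cite[\S4.2]{Moz})
\begin{gather*}
w\partial_w\Phi_k=\Phi_{k+1},\qquad \Phi_k(pw)=\Phi_k(w)+\delta_{k,1},\qquad \Phi_k(p/w)=(-1)^k\Phi_k(w),\\
\Phi_k(e^s)=(-1)^k(k-1)!\,s^{-k}+\sum_{j\ge0}\varphi_{kj}s^j,
\end{gather*}
where $\varphi_{kj}\in\QM(p)$ has weight $\le k+j$. Put $w_0=1$, and let $\cC_r(p)$ be the $\QM(p)$-algebra generated by the $\Phi_k(w_j/w_i)$ with $0\le i<j\le r$. We write $w=w_r$ for the last variable. For $i<r$, the \emph{Laurent coefficients at $w_i$} of a function $f$ are the coefficients $[s^j]f|_{w=w_ie^s}$. If $f\in\cC_r(p)$ has weight $\le k$, the $j$-th one lies in $\cC_{r-1}(p)$ and has weight $\le k+j$.

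Suppose that $\phi$ is meromorphic, invariant under $w\mapsto pw$, and has poles only on the orbits of $w_0,\dots,w_{r-1}$. By Liouville's theorem,
\begin{equation}\label{eq:ML}
\phi=c+\sum_{i,j}c_{ij}\Phi_j(w/w_i).
\end{equation}
Here $c_{ij}$ is a rational multiple of the Laurent coefficient of index $-j$ at $w_i$. The term $c$ is found by comparing the Laurent coefficients of index $0$ at $w_0$.

\begin{lemma}\label{lem:pf}
Let $f\in\cC_r(p)$ have weight $\le k$, and write $\Delta f=f|_{w\mapsto pw}-f$.
\begin{enumerate}
\item $f$ is a sum of products $c\cdot h(w/w_i)$ of weight $\le k$, with $c\in\cC_{r-1}(p)$ and $h\in\cC_1(p)$.
\item $f=\Delta g$ for some $g\in\cC_r(p)$ of weight $\le k+1$.
\end{enumerate}
\end{lemma}
\begin{proof}
The operator $\Delta$ lowers the weight, so there is a largest $n$ with $\phi=\Delta^nf\ne0$. Write $\phi$ as in \eqref{eq:ML}, put $\xi_i=\Phi_1(w/w_i)$, and let
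\[
\phi_m=c\binom{\xi_0}m+\sum_ic_{i1}\binom{\xi_i}{m+1}+\sum_i\sum_{j\ge2}c_{ij}\Phi_j(w/w_i)\binom{\xi_i}m .
\]
Then $\phi_0=\phi$, $\Delta\phi_{m+1}=\phi_m$, and $\phi_m$ has weight $\le k-n+m$. Both claims hold for $\phi_n$, and $\Delta^n(f-\phi_n)=0$. We conclude by induction on $n$.
\end{proof}

\subsection{The summation operator}
Let $TF(w)=F(qw)$, $\nabla=T^{-1}-1$ and $\iota F(w)=F(p/w)$. Evaluating on powers of $w$, we find
\begin{equation}\label{eq:S}
T(1+S)=S+\CT,\qquad \nabla S=S\nabla=1-\CT,\qquad \iota S\iota=\CT-1-S .
\end{equation}
In the same way, if $\CT F=\CT G=0$, then
\begin{equation}\label{eq:RB}
SF\cdot SG=S(F\cdot SG+G\cdot SF+FG)+\CT(SF\cdot SG).
\end{equation}
If $F$ is holomorphic on $|p|<|w|<1$, then $SF$ is holomorphic on $|p|<|w|<|q|^{-1}$. Hence a \emph{word} $[f_1|\dots|f_d]$ is regular at $w=1$. The empty word is $1$. Since $w\partial_w$ commutes with $S$, the Laurent coefficients at $w=1$ of $f_0[f_1|\dots|f_d]$ lie in $\Zpq$.

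For a function of $w_1,\dots,w_r$, let $\CT^{(r)}$ be the constant term of its Laurent expansion on
\[
1>|w_1|>\dots>|w_r|>\max(|p|,|q|).
\]
Since $SF(w)$ is the constant term in $v$ of $-F(v)\Phi_1(v/w;q)$, we have
\begin{equation}\label{eq:Zint}
\begin{aligned}
Z(f_1,\dots,f_d)&=(-1)^d\CT^{(d)}\prod_{j=1}^df_j(w_j)\,\Phi_1(w_j/w_{j-1};q),\\
Z^\circ(f_0,\dots,f_d)&=(-1)^d\CT^{(d+1)}f_0(w_1)\prod_{j=1}^df_j(w_{j+1})\,\Phi_1(w_{j+1}/w_j;q).
\end{aligned}
\end{equation}
In particular, the elements of $\Zpq$ are holomorphic for $|p|,|q|<1$ and have rational Taylor coefficients.

\subsection{Expansion in $p$}

\begin{proposition}\label{prop:coeff}
We have $\Zpq|_{p=0}=\cZ_q$ and $[p^d]\Zpq\subset\cA_q$ for all $d$.
\end{proposition}
\begin{proof}
We have $\cC_1(0)=\cR$. For $f_j\in\cR$, the value $Z(f_1,\dots,f_d)$ is the sum \eqref{eq:nested} with $f_d$ replaced by $f_d-f_d(0)$, and $Z^\circ(f_0,\dots,f_d)$ is rational. Since $\QM(q)\subset\cZ_q$, the first claim follows.

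Let $\mathbf k=\bQ[(1-q^n)^{-1}:n\ge1]$. The coefficients in $p$ of elements of $\cC_1(p)$ lie in the ring $\mathcal O=\cR+\bQ[w^{\pm1}]$. Let $\mathcal U$ be the $\mathbf k$-span of the functions $f_0[f_1|\dots|f_d]$ with $f_0\in\mathcal O$ and $f_1,\dots,f_d\in\cR$. Their constant terms lie in $\mathbf k$, and their Laurent coefficients at $w=1$ lie in $\cA_q$. So it suffices to show that $S\mathcal U\subset\mathcal U$. This is clear if $f_0\in\cR$ or $d=0$. For $f_0=w^n$ with $n\ne0$, apply $S$ to $\nabla(w^nSF)$ to get
\[
(1-q^n)S(w^nSF)=q^n(1-\CT)(w^nSF)-S\bigl(w^n(F-\CT F)\bigr),
\]
and use induction on $d$.
\end{proof}

\section{Constant terms with two nomes}\label{sec:CT}
Formula \eqref{eq:Zint} presents multiple $(p,q)$-zeta values as constant terms of a very special shape. We now show that arbitrary constant terms reduce to them. We eliminate one variable at a time, working in an algebra of functions in which every element has a discrete primitive.

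\begin{theorem}\label{thm:CT}
If $f\in\cC_r(p)$ and $g\in\cC_r(q)$ have weights $\le k$ and $\le l$, then $\CT^{(r)}(fg)$ lies in $\Zpq$ and has weight $\le k+l$.
\end{theorem}

\begin{corollary}\label{cor:sym}
The constant terms $\CT^{(r)}(fg)$ span $\Zpq$. In particular, $\Zpq$ is invariant under $p\leftrightarrow q$.
\end{corollary}
\begin{proof}
Their span is an algebra, as we see by concatenating variables. It contains the generators of $\Zpq$ by \eqref{eq:Zint}.
\end{proof}

\subsection{Discrete hyperlogarithms}
In this section we expand all functions in powers of $p$. Let $\cM_r$ be the ring of power series in $p$ whose coefficients are meromorphic on $(\bC^\times)^r\times\{0<|q|<1\}$, with poles only along $w_j/w_i\in q^\bZ$ for $0\le i<j\le r$. Taking Laurent coefficients at $w_i$ maps $\cM_r$ to $\cM_{r-1}$.

The coefficients of $f\in\cC_r(p)$ are rational functions. We let $S$, $T$ and $\CT$ act on their expansions at $w=0$, where $w=w_r$. If $F_{>0}$ is the part of $F$ with positive exponents, then $SF$ is $\sum_{n>0}F_{>0}(q^nw)$ plus a Laurent polynomial in $w$. Hence a word with letters in $\cC_r(p)$ lies in $\cM_r$. As a function of $w$, it has poles only at $0$ and at the points $q^{-n}w_i$ with $n\ge1$.

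Put $\cH_0=\Zpq$. For $r\ge1$, let $\cW_r$ be the $\cH_{r-1}$-span of the functions
\begin{equation}\label{eq:F}
F=f_0[f_1|\dots|f_d],\qquad f_l\in\cC_r(p),
\end{equation}
and let $\cH_r=\cC_r(q)\cdot\cW_r\subset\cM_r$. As before, each $S$ adds $1$ to the weight. Note that $S\cW_r\subset\cW_r$. On all of $\cH_r$ we define $\CT$ by integration over a circle $|w|=\rho$, where
\begin{equation}\label{eq:region}
1=|w_0|>|w_1|>\dots>|w_{r-1}|>\rho>|q|.
\end{equation}
On $\cW_r$ the two definitions of $\CT$ agree.

\subsection{Elimination of a variable}
Theorem~\ref{thm:CT} follows by applying part (4) of the next result $r$ times.

\begin{proposition}
Let $r\ge1$, and let $G\in\cH_r$ have weight $\le k$.
\begin{enumerate}
\item $\cH_r$ is a filtered algebra.
\item The $j$-th Laurent coefficient of $G$ at any $w_i$ lies in $\cH_{r-1}$ and has weight $\le k+j$.
\item $G=\nabla P$ for some $P\in\cH_r$ of weight $\le k+1$.
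\item $\CT G$ lies in $\cH_{r-1}$ and has weight $\le k$.
\end{enumerate}
\end{proposition}

Note that (3) also solves the equation with the opposite shift, since $G=(T-1)(-P-G)$.

\begin{proof}
We use induction on $r$.

\step{Claims (2) and (4) for the functions \eqref{eq:F}}
For $r=1$ they follow from the definition of $\Zpq$. Let $r\ge2$ and use a second induction, on $d$. By Lemma~\ref{lem:pf} we may assume that $f_l=h_l(w/w_{i_l})$ with $h_l\in\cC_1(p)$. The case $d=0$ is then clear, so let $d\ge1$.

Let $\lambda$ denote either $\CT$ or a Laurent coefficient. In the second case we may assume $f_0=1$. Let $k'$ be the weight claimed for $\lambda F$, and write $\equiv$ for congruence modulo elements of $\cH_{r-1}$ of weight $\le k'-1$. The induction on $d$ gives the following rule.
\begin{quote}
$(*)$ If at least one $S$ in $F=f_0Sf_1\cdots Sf_d$ is replaced by $1$ or by $\CT$, then $\lambda$ of the result is $\equiv0$.
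\end{quote}

We study $\lambda F$ as a function of $y=w_{r-1}$. If $\lambda$ is a Laurent coefficient at $y$, let $U$ be the substitution $(y,w)\mapsto(qy,qw)$. Otherwise let $U$ be $y\mapsto y/q$. In both cases $U$ commutes with $S$ and $\lambda$, and $Uf_l=T^{\eta_l}f_l$ with $\eta_l\in\{0,1\}$. When $f_0=1$ we take $\eta_0=0$, so that always $\lambda T^{\eta_0}=\lambda$. Put
\[
O_l=\begin{cases}1+S,&\eta_l>\eta_{l-1},\\ S,&\text{otherwise},\end{cases}
\qquad
c=\lambda(f_0O_1f_1\cdots O_df_d).
\]
Since $T$ is an algebra automorphism commuting with $S$,
\[
Uc=\lambda(f_0O'_1f_1\cdots O'_df_d),\qquad O'_l=O_lT^{\eta_l-\eta_{l-1}} .
\]
By \eqref{eq:S}, each $O_l'$ is one of $S$, $S+\CT$ and $S+1-\CT$. Rule $(*)$ therefore gives
\[
c\equiv\lambda F\equiv Uc .
\]
Apply (3) for $r-1$ to $Uc-c$. We obtain $P\in\cH_{r-1}$ of weight $\le k'$ such that $\phi=\lambda F-P$ is invariant under $y\mapsto qy$.

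We claim that the $m$-th Laurent coefficient of $\phi$ at $y=w_n$, for $n\le r-2$, lies in $\cH_{r-2}$ and has weight $\le k'+m$. For $P$ this is (2) for $r-1$. For $\lambda F$, substitute $y=w_ne^t$ in the letters and expand in $t$. The coefficient of $t^m$ is a sum of functions \eqref{eq:F} in the variables $w_1,\dots,w_{r-2},w$, with weight raised by $m$. This expansion may be done before applying $\lambda$. Indeed, for generic $w_1,\dots,w_{r-2}$, the function $F$ is jointly holomorphic in $(t,w)$ near $t=0$ when $w$ lies on a small circle. If $f_0=1$, it is also jointly holomorphic when $w$ is near any $w_i$. (When $\lambda$ is taken at $y$, we evaluate at $w=w_ne^{s+t}$.) The claim now follows from (2) and (4) for $r-1$.

Since $\phi\in\cM_{r-1}$, formula \eqref{eq:ML} applies to it with the nome $q$ and the variable $y$. It shows that $\phi$ lies in $\cH_{r-1}$ and has weight $\le k'$. The same then holds for $\lambda F$.

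\step{Claim (2)}
This follows by multiplying Laurent series.

\step{Claim (1)}
It suffices to show that a product of two words lies in $\cW_r$, with the expected weight. Write the words as $SF$ and $SF'$, where $F,F'\in\cW_r$ have zero constant term and involve shorter words. By induction on the total length, the first term on the right of \eqref{eq:RB} lies in $\cW_r$. The second term does not depend on $w$. Comparing Laurent coefficients of index $0$ at $w_0$ shows that it lies in $\cH_{r-1}$. Both terms have the expected weight.

\step{Claim (3)}
For $g\in\cC_r(q)$ and $F\in\cW_r$, formula \eqref{eq:S} gives
\[
gF=\nabla(Tg\cdot SF)+g\CT F+(Tg-g)\,SF .
\]
The second term has a primitive by Lemma~\ref{lem:pf}(2) with the nome $q$. The third has one by induction on the weight of $g$.

\step{Claim (4)}
Write $G=\nabla P$. By \eqref{eq:region}, the only poles of $P$ in the annulus $\rho\le|w|\le\rho/|q|$ are $w_0,\dots,w_{r-1}$. Hence
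\[
\CT G=\Bigl(\oint_{|w|=\rho/|q|}-\oint_{|w|=\rho}\Bigr)P\,\frac{dw}{2\pi iw}=\sum_{i=0}^{r-1}[s^{-1}]P|_{w=w_ie^s},
\]
and we apply (2).
\end{proof}

\section{Modular relations}\label{sec:mod}
We prove \eqref{eq:mod1} and \eqref{eq:mod2}. Words appear as entries of gauge transformations between difference systems for the group $\Lambda=\bZ+\bZ\sigma+\bZ\tau$. The relations come from factoring one such transformation into two. Until the last step, we fix $\sigma,\tau\in\bH$ with $1,\sigma,\tau$ linearly independent over $\bQ$.

\subsection{Difference systems}
A \emph{frame} is a basis $(\omega_0,\omega_1,\omega_2)$ of $\Lambda$ with $\omega_1/\omega_0,\ \omega_2/\omega_0\in\bH$. It determines
\[
w=e^{2\pi iz/\omega_0},\qquad p=e^{2\pi i\omega_1/\omega_0},\qquad q=e^{2\pi i\omega_2/\omega_0}.
\]
Define $\sa,\sbb\colon\Lambda\to\bZ$ by $\sa(\sum n_j\omega_j)=n_2$ and $\sbb(\sum n_j\omega_j)=-n_1$. We say that the frame \emph{leads from $\sa$ to $\sbb$}. A ring $R\subset\bC$ is \emph{adapted} to the frame if it contains $\bQ$, $\Lambda$, $(2\pi i)^{\pm1}$, $\omega_0^{-1}$ and the values of all elements of $\Zpq$ at this $(p,q)$.

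Let $\cE_\sa=R[z,\zeta,\wp,\wp']$, where $\zeta$ and $\wp$ are the Weierstrass functions of the lattice $\ker\sa$. This ring depends only on $R$ and $\sa$. We have
\[
\Phi_1(w;p)=-\frac12-\frac{\omega_0}{2\pi i}\Bigl(\zeta(z)-\frac{\pi^2E_2(p)}{3\omega_0^2}z\Bigr).
\]
So for adapted $R$ we get $\cE_\sa=R[z]\cdot\cC_1(p)$, and likewise $\cE_\sbb=R[z]\cdot\cC_1(q)$.

An \emph{$\sa$-system over $R$} is a family of unipotent meromorphic matrices $A_\lambda(z)$, $\lambda\in\Lambda$, such that
\[
A_{\lambda+\mu}(z)=A_\lambda(z+\mu)A_\mu(z),
\]
and such that the entries of $A_\lambda$ lie in $R[z]$ if $\sa(\lambda)=0$ and in $\cE_\sa$ if $\sa(\lambda)=-1$. Put $\Lambda_\sa=\{\lambda\in\Lambda:\sa(\lambda)\ge0\}$. Writing $\pm\lambda$ as a sum of elements on which $\sa=-1$, we see that
\begin{equation}\label{eq:poles}
A_\lambda\text{ is regular at }z\in\bC\text{ unless exactly one of }z,\,z+\lambda\text{ lies in }\Lambda_\sa .
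\end{equation}
The \emph{transform} of a system by a unipotent matrix $\Gamma(z)$ is the family $\Gamma(z+\lambda)^{-1}A_\lambda(z)\Gamma(z)$.

\subsection{Passing along a frame}

\begin{lemma}\label{lem:RH}
Let a frame lead from $\sa$ to $\sbb$, and let $R$ be adapted to it. Every $\sa$-system over $R$ is transformed into a $\sbb$-system over $R$ by a unipotent meromorphic matrix $\Gamma$. This matrix is regular outside the symmetric difference of $\Lambda_\sa$ and $\Lambda_\sbb$, and its value at $z=0$ has entries in $R$.
\end{lemma}
\begin{proof}
The equation $G(z+\omega_0)=A_{\omega_0}(z)G(z)$ has a unipotent solution over $R[z]$. After transforming by it, we may assume $A_{\omega_0}=1$. Then all $A_\lambda$ are functions of $w$. The system is given by a constant matrix $H=A_{\omega_1}$ and a matrix $A=A_{-\omega_2}$ over $R\cdot\cC_1(p)$, subject to
\begin{equation}\label{eq:pair}
A(pw)=HA(w)H^{-1}.
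\end{equation}

Let $\cW$ be the $R$-span of the functions $f_0[f_1|\dots|f_d]$ with $f_j\in\cC_1(p)$. We look for a unipotent $\Gamma(w)$ and a constant unipotent $C$ with
\begin{equation}\label{eq:floquet}
\Gamma(w/q)\,C=A(w)\,\Gamma(w).
\end{equation}
For $i<j$ this equation reads $\nabla\Gamma_{ij}+C_{ij}=F_{ij}$, where
\[
F_{ij}=\sum_{i<l\le j}A_{il}\Gamma_{lj}-\sum_{i<l<j}(T^{-1}\Gamma_{il})\,C_{lj}.
\]
By induction on $j-i$ and \eqref{eq:S}, we have $F_{ij}\in\cW$, and we take $C_{ij}=\CT F_{ij}\in R$ and $\Gamma_{ij}=SF_{ij}$. The matrix $\Gamma$ is holomorphic on the annulus $|p|<|w|<|q|^{-1}$, and its value at $w=1$ has entries in $R$. Equation \eqref{eq:floquet} extends it meromorphically to $\bC^\times$.

Any $z$ can be moved into this annulus by adding a multiple of $\omega_2$, and this does not affect membership in $\Lambda_\sbb$. The inequalities $|p|<|p^{n_1}q^{n_2}|<|q|^{-1}$ imply that $n_2\ge0$ if and only if $n_1\le0$. So $\Lambda_\sa$ and $\Lambda_\sbb$ coincide over the annulus, and \eqref{eq:poles} gives the stated regularity of $\Gamma$.

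Let $(B_\lambda)$ be the transformed system. We have $B_{\omega_0}=1$ and $B_{-\omega_2}=C$, so $B_\lambda$ is a constant matrix over $R$ for $\lambda\in\ker\sbb$. It remains to show that
\[
B=B_{\omega_1}=\Gamma(pw)^{-1}H\,\Gamma(w)
\]
has entries in $R\cdot\cC_1(q)$. It satisfies $B(w/q)=CB(w)C^{-1}$, and it is regular outside $\Lambda$. Let $z\in\Lambda$ with $\sbb(z)\ne0$. Then $z$ and $z+\omega_1$ lie both inside or both outside $\Lambda_\sbb$. After adding a multiple of $\omega_2$, we may assume that $\Gamma$ is regular at both points. Hence the poles of $B$ lie in $w\in q^\bZ$.

By \eqref{eq:S}, the reflection $\iota$ preserves $\cW$. Therefore $\Gamma(pw)=(\iota\Gamma)(1/w)$ has Laurent coefficients in $R$ at $w=1$, and so does $B$. Put $\xi=\Phi_1(w;q)$ and $C^\xi=\sum_n\binom\xi n(C-1)^n$. The matrix $C^\xi BC^{-\xi}$ is invariant under $w\mapsto qw$. By \eqref{eq:ML} it has entries in $R\cdot\cC_1(q)$, and hence so does $B$.
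\end{proof}

\subsection{The three-term relations}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By Proposition~\ref{prop:coeff} and Corollary~\ref{cor:sym}, only \eqref{eq:mod1} and \eqref{eq:mod2} remain. From now on $w,p,q,\sa,\sbb$ refer to the frame $(1,\sigma,\tau)$. Consider the pairs of frames
\[
(1,\sigma,\sigma+\tau),\ (1,\sigma+\tau,\tau)\qquad\text{and}\qquad(\sigma,-1,\tau),\ (-\tau,\sigma,1),
\]
the second pair being defined when $\tau/\sigma\in\bH$. In each pair the first frame leads from $\sa$ to some $\scc$, and the second from $\scc$ to $\sbb$. For the first pair $\scc=\sa+\sbb$, and for the second $\scc$ is the coefficient of $1$.

Fix one of the pairs. Let $R$ be the ring of values at $(\sigma,\tau)$ of the right side of \eqref{eq:mod1}, respectively \eqref{eq:mod2}. It is adapted to both frames of the pair. By quasi-modularity it contains the values of $\QM(p)$ and $\QM(q)$. We will show that it contains all values $Z$ and $Z^\circ$.

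Call $(A,H)$ \emph{admissible} if $A$ is unipotent over $\cC_1(p)$, $H$ is unipotent over $\bQ$, and \eqref{eq:pair} holds. Such a pair defines an $\sa$-system over $R$. The recursion in Lemma~\ref{lem:RH} shows that \eqref{eq:floquet} has a unique unipotent solution $(\Gamma,C)$ with $\Gamma$ holomorphic on the annulus and $\Gamma|_{w=1}=1$. We call it the \emph{normalized solution}. It differs from the solution in that lemma, applied over $\bC$, by a constant right factor. So $\Gamma$ has the same poles, and it transforms our system into a $\sbb$-system $(B_\lambda)$ over $\bC$ with $B_1=1$ and $B_{-\tau}=C$.

\step{The matrix $C$ has entries in $R$}
Apply Lemma~\ref{lem:RH} to the two frames in turn. The product $\Gamma'$ of the two resulting matrices transforms our system into a $\sbb$-system $(B'_\lambda)$ over $R$. The matrix $P=\Gamma'^{-1}\Gamma$ satisfies
\begin{equation}\label{eq:P}
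P(z+\lambda)=B'_\lambda(z)P(z)B_\lambda(z)^{-1}.
\end{equation}
It is regular outside $\Lambda$ and at $z=0$. It is also regular at $z=\sigma-\tau-1$, where $\sa,\sbb,\scc$ are all negative. By \eqref{eq:poles} and \eqref{eq:P}, it is regular on $\Lambda_\sbb$ and on $\Lambda\setminus\Lambda_\sbb$. Thus $P$ is entire.

We show by induction on $j-i$ that $P_{ij}$ is a polynomial. By \eqref{eq:P}, the difference $P_{ij}(z+\lambda)-P_{ij}(z)$ is a polynomial for $\lambda=1,\tau$. So a high derivative of $P_{ij}$ is entire and elliptic, hence constant.

Now $P(0)=\Gamma'(0)^{-1}$ has entries in $R$, and $P(z+1)=B_1'(z)P(z)$. So $P(n)$ has entries in $R$ for all $n\in\bZ$, and by interpolation $P$ is a matrix over $R[z]$. Equation \eqref{eq:P} with $\lambda=-\tau$ shows that $C$ has entries in $R$.

\step{Recovering the words}
Let $\cN$ be the $R$-span of the entries of $\Gamma$, over the normalized solutions of all admissible pairs. It contains $1$, and its elements take values in $R$ at $w=1$. We claim that
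\begin{equation}\label{eq:N}
\CT(fF)\in R,\qquad S(fF)\in\cN\qquad\text{for }F\in\cN,\ f\in\cC_1(p).
\end{equation}
This implies that all words lie in $\cN$, and that all values $Z$ and $Z^\circ$ lie in $R$.

Let $(A,H)$ be admissible of size $m$, with normalized solution $(\Gamma,C)$. Let $\mathbf f$ be the column $(f,\Delta f,\dots,\Delta^nf)$, where $\Delta^{n+1}f=0$. Then $\mathbf f(pw)=K\mathbf f(w)$ for a unipotent matrix $K$ over $\bQ$. The block matrices
\[
\tilde A=\begin{pmatrix}1&1&&\\&\ddots&\ddots&\\&&1&\mathbf f\otimes1_m\\&&&A\end{pmatrix},\qquad
\tilde H=\operatorname{diag}(K\otimes H,\dots,K\otimes H,H),
\]
with $m$ identity blocks on the diagonal of $\tilde A$, form an admissible pair. Let $(\tilde\Gamma,\tilde C)$ be its normalized solution. By uniqueness, the upper left $m\times m$ blocks of $\tilde\Gamma$ form the identity matrix. Also by uniqueness, the last block columns of $\tilde\Gamma$ and $\tilde C$ have the form $(U_m,\dots,U_1,\Gamma)$ and $(D_m,\dots,D_1,C)$. The entries of $U_l$ lie in $\cN$, and those of $D_l$ lie in $R$. With $U_0=\mathbf f\otimes\Gamma$, equation \eqref{eq:floquet} gives
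\[
(T^{-1}U_l)\,C+D_l=U_l+U_{l-1},\qquad 1\le l\le m .
\]
Since $(C-1)^m=0$, the matrix $Y=\sum_{l=1}^mU_l\,C(C-1)^{l-1}$ satisfies
\[
\nabla Y=U_0-\sum_{l=1}^mD_l(C-1)^{l-1}.
\]
Taking constant terms proves the first part of \eqref{eq:N}. Applying $S$ gives $SU_0=Y-\CT Y$. The entries of $\CT Y$ lie in $R$ by the first part with $f=1$, and the second part follows.

\step{Varying $\sigma$ and $\tau$}
Let $g\in\cZ(\sigma,\tau)$. The right side of \eqref{eq:mod1} or \eqref{eq:mod2} is a countable set of holomorphic functions on a connected domain. We have shown that at each point outside a countable union of complex lines, $g$ takes the same value as one of these functions. A countable union of proper analytic subsets has measure zero, so $g$ coincides with one of them identically.
\end{proof}

\section{Quantum brackets}\label{sec:main}
We now express traces of transfer matrices as constant terms with two nomes and prove Theorem~\ref{thm:A}. We then treat stable pairs and the insertion of a vertex operator.

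\subsection{Wick formula}

\begin{proposition}\label{prop:wick}
The series $\tr(q^\dg\st_{n_1}\cdots\st_{n_N})/\tr(q^\dg)$ lies in $\bK\cdot\Zpq$ and has weight $\le2\sum n_i$. The matrix coefficients of every $\st_n$ lie in $\cA$.
\end{proposition}
\begin{proof}
Use a separate auxiliary Fock space for each factor $\st_{n_i}$. The series is a combination of normalized traces of products $r_{j_1}\cdots r_{j_v}$ with $\sum j_l=\sum n_i$, taken with the nome $q$ on $\cF$ and the nome $p$ on the auxiliary spaces. Such a product has total weight at most $\sum(j_l+1)\le2\sum n_i$.

Put $a(w)=\sum a_kw^{-k}$, and similarly for the auxiliary modes. The $l$-th factor is the constant term in $w_l$ of a normally ordered polynomial in the fields $(w_l\partial_{w_l})^ma(w_l)$ and their auxiliary analogues. Each of these fields has weight $m+1$. By Wick's formula (see e.g.\ \cite[\S6.2]{Moz}), the normalized trace is the sum, over all pairings of the fields, of the products of the normalized traces of the pairs.

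The normalized trace of $a_ka_{-k}$ is $\eps k/(1-q^k)$. Consider a pair of derivatives of $a$, of orders $m$ and $m'$. If they belong to factors $l<l'$, the pair contributes $\pm\eps\,\Phi_{m+m'+2}(w_{l'}/w_l;q)$. If they belong to the same factor, it contributes $0$ for odd $m+m'$, and $\pm2\eps F_{m+m'+2}(q)\in\QM(q)$ for even $m+m'$. Auxiliary fields give the same expressions with $p$ in place of $q$, and fields from different Fock spaces do not pair. So the trace is a $\bK$-linear combination of terms $\CT^{(v)}(fg)$ with $f\in\cC_v(p)$ and $g\in\cC_v(q)$, of total weight $\le2\sum n_i$. Theorem~\ref{thm:CT} gives the first claim.

A matrix coefficient of $\st_n$ is a combination of vacuum expectations of $a_{\mu_1}\cdots a_{\mu_k}\st_na_{-\nu_1}\cdots a_{-\nu_{k'}}$. The same computation expresses it through terms $\CT^{(v)}(fg_0)$, where $g_0$ is a product of functions $\Phi_m(w_{l'}/w_l;0)$ and $w_l^{\pm1}$. In $\cC_1(q)$ we have
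\[
\Psi:=\tfrac12\Phi_3-(\Phi_1+\tfrac12)\Phi_2=q(w-w^{-1})+O(q^2),\qquad
w\partial_w\Psi=q(w+w^{-1})+O(q^2).
\]
Hence $g_0$ is the leading coefficient in $q$ of some $g\in\cC_v(q)$, and $\CT^{(v)}(fg_0)$ is a coefficient in $q$ of an element of $\Zpq$. It lies in $\cA_p$ by Corollary~\ref{cor:sym} and Proposition~\ref{prop:coeff}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:A}}
The operator $\sH_d$ is a combination of products $\st_{n_1}\cdots\st_{n_k}$ with $\sum n_i=d-1$, and it is quantum multiplication by $h_d$. So Proposition~\ref{prop:wick} gives the claim about $\ang{h_{d_1}\star\dots\star h_{d_N}}'$. It also shows that the normally ordered form of $\sH_d$ has coefficients in $\cA$.

It remains to show that the monomials in the $h_d$ form a basis of $\cA[a_{-1},a_{-2},\dots]\one$. Filter this module by giving $a_{-k}$ degree $k+1$. By \eqref{eq:unit}, the mode $a_k$ with $k>0$ acts on the polynomial factor as $\eps k\,\partial/\partial a_{-k}+\delta_{k,1}$. Take a normally ordered monomial that commutes with $\dg$ and has $i$ creation modes. Consider a term in which $j$ of its annihilation modes act as derivatives and $m$ act by the constant $1$. This term raises the degree by $i+m-j$. For bounded length, only finitely many terms act nontrivially on a given polynomial.

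By Lemma~\ref{lem:top}, the operator $\sH_d$ therefore preserves the module and raises the degree by at most $d$. On the associated graded module it acts as multiplication by
\[
\CT\Bigl(w^{-1}+\sum_{k>0}a_{-k}w^k\Bigr)^d=d\,a_{1-d}+(\text{a polynomial in }a_{-1},\dots,a_{2-d}).
\]
For $d\ge2$ these elements freely generate $\cA[a_{-1},a_{-2},\dots]$. Hence the classes $h_{d_1}\star\dots\star h_{d_N}=\sH_{d_1}\cdots\sH_{d_N}\one$ with $d_1\le\dots\le d_N$ form a basis. \qed

\subsection{Stable pairs on the local elliptic curve}\label{sec:PT}
Let $P_{m,n}$ be the moduli space of stable pairs on $E\times\bC^2$ with Euler characteristic $m$ and class $n[E]$. Let $\tau_k(\omega)$ be the descendent defined by $\mathrm{ch}_{k+2}$ of the universal sheaf and the class $\omega$ of a fibre $\{\mathrm{pt}\}\times\bC^2$. The stationary series are
\[
\mathsf P(k_1,\dots,k_N)=\sum_{m,n}(-p)^mq^n\int_{[P_{m,n}]^{\mathrm{vir}}}\prod_i\tau_{k_i}(\omega).
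\]

\begin{theorem}
We have $\mathsf P(k_1,\dots,k_N)/\ang\one\in\bK(p)\cdot\cZ_p\cdot\Zpq$.
\end{theorem}
\begin{proof}
Consider the cap $\mathbb P^1\times\bC^2$, relative to the fibre over $\infty$. Its stable pair theory in degree $n$ with the insertion $\tau_k(\omega)$, multiplied by $(-p)^{-n}$, defines a class on $\Hilb^n$. Let $\gamma_k$ be the sequence of these classes. We use three known results.
\begin{enumerate}
\item The classes $\gamma_k$ have coefficients in $\bK(p)$ \cite{PP1}.
\item The relative stable pair theory of products of curves with $\bC^2$ is the topological field theory defined by the quantum cohomology of $\Hilb^n$ \cite{OP1,OP2,MPT}. By the degeneration formula, $\mathsf P(k_1,\dots,k_N)=\ang{\gamma_{k_1}\star\dots\star\gamma_{k_N}}$.
\item Put $p=e^{iv}$, where $v$ is the genus parameter. The disconnected Gromov--Witten theory of the cap with insertions $\prod_j\tau_{l_j}(\omega)$ also defines a sequence of classes, normalized by a factor that is multiplicative in the parts of the relative partition. Without insertions this sequence is $\one$. Each $\gamma_k$ is a finite linear combination of such sequences over $\bK[i]((v))$ \cite[\S2]{PP2}.
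\end{enumerate}
Each sequence in (3) is obtained by applying to $\one$ a finite sum of products of series in the creation operators. These series record the connected components that carry insertions. A connected invariant with relative partition $\mu$, multiplied by $t_1t_2$, is an integral over a proper space. So it is a polynomial in $t_1,t_2$, of degree $2+\sum l_j-|\mu|-\ell(\mu)$. It vanishes for large $|\mu|$, and hence the series are polynomials. By (1), $\gamma_k$ is a stable class with coefficients in $\bK(p)$. Now apply (2) and Theorem~\ref{thm:A}.
\end{proof}

\subsection{Relation to Okounkov's conjecture}
Okounkov's brackets contain the whole Chern polynomial of the tangent bundle. By \cite{CO}, this amounts to inserting a vertex operator in the trace. Theorem~\ref{thm:A} persists for a deformation of that operator. Let $m,m'$ be variables, put $\mu_k=m+m'/(1-p^k)$ for $k\ne0$, and let
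\[
W=\exp\Bigl(\sum_{k>0}\frac{\mu_k}{\eps k}a_{-k}\Bigr)\exp\Bigl(-\sum_{k>0}\frac{\mu_{-k}}{\eps k}a_k\Bigr).
\]

\begin{proposition}
For every quantum product $\gamma$ of stable classes,
\[
\tr\bigl(q^\dg(\gamma\star)W\bigr)\big/\tr(q^\dg W)\in\cA[m,m']\cdot\Zpq .
\]
\end{proposition}
\begin{proof}
By Theorem~\ref{thm:A}, we may replace $\gamma\star$ by a product of the $\st_n$. The twisted Wick formula \cite[\S6.2]{Moz} replaces the pairings in Proposition~\ref{prop:wick} by partial pairings. Pairs contribute as before, and an unpaired mode $a_k$ contributes $\mu_k/(1-q^k)$. The unpaired indices sum to zero, so we may multiply this contribution by $x^k$ for a new variable $x$. An unpaired field $a(w_l)$ then contributes
\[
m\,\Phi_1(x/w_l;q)+m'\CT_y\bigl(\Phi_1(y/w_l;q)\,\Phi_1(x/y;p)\bigr),
\]
with one new variable $y$ for each such field. We order the variables $y$ after the $w_l$, put $x$ last, and apply Theorem~\ref{thm:CT}.
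\end{proof}

At $p=0$, and for suitable $m$ and $m'$, the operator $W$ is that of \cite{CO}. The proposition then specializes to the analogue of the main theorem of \cite{Moz} for the equivariant plane.

\begin{thebibliography}{99}

\bibitem{BO} S. Bloch and A. Okounkov, \emph{The character of the infinite wedge representation}, Adv. Math. 149 (2000).

\bibitem{Brown} F. Brown, \emph{Multiple zeta values and periods of moduli spaces $\overline{\mathfrak M}_{0,n}$}, Ann. Sci. \'Ec. Norm. Sup\'er. 42 (2009).

\bibitem{CO} E. Carlsson and A. Okounkov, \emph{Exts and vertex operators}, Duke Math. J. 161 (2012).

\bibitem{Et} P. Etingof, \emph{Difference equations with elliptic coefficients and quantum affine algebras}, arXiv:hep-th/9312057.

\bibitem{FHRZ} G. Felder, A. Henriques, C. Rossi and C. Zhu, \emph{A gerbe for the elliptic gamma function}, Duke Math. J. 141 (2008).

\bibitem{FV1} G. Felder and A. Varchenko, \emph{The elliptic gamma function and $\SL(3,\bZ)\ltimes\bZ^3$}, Adv. Math. 156 (2000).

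\bibitem{FV2} G. Felder and A. Varchenko, \emph{Even powers of divisors and elliptic zeta values}, arXiv:math/0205116.

\bibitem{GM} E. Goujard and M. M\"oller, \emph{Counting Feynman-like graphs: quasimodularity and Siegel--Veech weight}, J. Eur. Math. Soc. 22 (2020).

\bibitem{ILPT} A. Iribar L\'opez, R. Pandharipande and H.-H. Tseng, \emph{Gromov--Witten theory of $\Hilb^n(\bC^2)$ and Noether--Lefschetz theory of $\mathcal A_g$}, preprint (2025).

\bibitem{vIR} J.-W. van Ittersum and G. Ruzza, \emph{Quantum KdV hierarchy and quasimodular forms}, arXiv:2202.03213.

\bibitem{Kato} M. Kato, \emph{On certain two-parameter deformations of multiple zeta values}, Res. Number Theory 6 (2020).

\bibitem{Kr} I. Krichever, \emph{Analytic theory of difference equations with rational and elliptic coefficients and the Riemann--Hilbert problem}, arXiv:math-ph/0407018.

\bibitem{Lehn} M. Lehn, \emph{Chern classes of tautological sheaves on Hilbert schemes of points on surfaces}, Invent. Math. 136 (1999).

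\bibitem{LV} A. Litvinov and I. Vilkoviskiy, \emph{Liouville reflection operator, affine Yangian and Bethe ansatz}, arXiv:2007.00535.

\bibitem{MO} D. Maulik and A. Okounkov, \emph{Quantum groups and quantum cohomology}, Ast\'erisque 408 (2019).

\bibitem{MPT} D. Maulik, R. Pandharipande and R. Thomas, \emph{Curves on $K3$ surfaces and modular forms}, J. Topol. 3 (2010).

\bibitem{Moz} S. Mozgovoy, \emph{Integrals over Hilbert schemes and multiple $q$-zeta values}, arXiv:2611.16768.

\bibitem{OS} G. Oberdieck and M. Schimpf, \emph{Pandharipande--Thomas theory of elliptic threefolds, quasi-Jacobi forms and holomorphic anomaly equations}, arXiv:2308.09652.

\bibitem{Ok} A. Okounkov, \emph{Hilbert schemes and multiple $q$-zeta values}, Funct. Anal. Appl. 48 (2014), arXiv:1404.3873.

\bibitem{OP1} A. Okounkov and R. Pandharipande, \emph{Quantum cohomology of the Hilbert scheme of points in the plane}, Invent. Math. 179 (2010), arXiv:math/0411210.

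\bibitem{OP2} A. Okounkov and R. Pandharipande, \emph{The local Donaldson--Thomas theory of curves}, Geom. Topol. 14 (2010).

\bibitem{PP1} R. Pandharipande and A. Pixton, \emph{Descendents on local curves: rationality}, Compos. Math. 149 (2013).

\bibitem{PP2} R. Pandharipande and A. Pixton, \emph{Gromov--Witten/Pairs descendent correspondence for toric 3-folds}, Geom. Topol. 18 (2014), arXiv:1203.0468.

\bibitem{PW} T. Proch\'azka and A. Watanabe, \emph{On Bethe equations of 2d conformal field theory}, arXiv:2301.05147.

\bibitem{Rains} E. Rains, \emph{The noncommutative geometry of elliptic difference equations}, arXiv:1607.08876.

\bibitem{TY} H.-H. Tseng and X. Yan, \emph{Elliptic Gromov--Witten invariants of instanton moduli}, arXiv:2611.21173.

\end{thebibliography}
\end{document}
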